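\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\halmos}{\rule{1ex}{1.4ex}}
\newenvironment{proof}[1][Proof]{\noindent{\em #1}.\,\,}{\hspace*{\fill}$\halmos$\medskip}

\def \Z {{\mathbb Z}}
\def \R {{\mathbb R}}
\def \N {{\mathbb N}}
\def \A {{\mathcal A}}
\def \one {{\mathbf 1}}

\begin{document}
\title{A short proof that optimal Dirichlet cuboids converge to the cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Van den Berg and Gittins showed that cuboids of unit measure in $\R^3$ which minimise the $k$'th Dirichlet eigenvalue tend to the unit cube, at a rate governed by the remainder in a lattice point problem. We give a one-page proof of this theorem. We also prove the required lattice point estimate by classical means, with exponent $\frac{13}{9}+\epsilon$. The resulting rate is $O(k^{-5/54+\epsilon})$.

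\vskip 0.5truecm
\noindent
{\it AMS} 2020 {\it subject classifications.} 35P20, 11P21, 49Q10.
\end{abstract}

\section{Introduction.}\label{S1}

Let $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ be the eigenvalues of the Dirichlet Laplacian on an open set $\Omega$ of finite measure. A classical problem asks which set of given measure makes $\lambda_k(\Omega)$ smallest. The answer is a ball for $k=1$ and a pair of equal balls for $k=2$, see \cite{H}. For general $k$ a quasi-open minimiser exists \cite{B,MP}, and it is natural to ask how minimisers behave as $k\to\infty$.

Antunes and Freitas \cite{AF} answered this question within the class of rectangles, where the limit is the square. Van den Berg and Gittins \cite{vdBG} showed that the limit for cuboids in $\R^3$ is the cube. Gittins and Larson \cite{GL} treated all dimensions. Laugesen and Liu \cite{LL} and Marshall \cite{M} extended the underlying lattice point results to convex bodies. The purpose of this paper is to give a simpler proof of the theorem of \cite{vdBG}.

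Let $\A$ be the set of triples $a=(a_1,a_2,a_3)$ with $0<a_1\le a_2\le a_3$ and $a_1a_2a_3=1$, and put $\one=(1,1,1)$. For $a\in\A$ and $r>0$ we write
\begin{equation*}
R_a=(0,a_1)\times(0,a_2)\times(0,a_3),\qquad
E_a(r)=\bigg\{x\in\R^3:\frac{x_1^2}{a_1^2}+\frac{x_2^2}{a_2^2}+\frac{x_3^2}{a_3^2}\le r^2\bigg\}.
\end{equation*}
Let $\A_0=\{a\in\A:a_1\ge\frac1{13}\}$. We call $\beta<2$ \emph{admissible} if
\begin{equation}\label{beta}
T_a(r):=\#\big(\Z^3\cap E_a(r)\big)=\frac{4\pi}{3}r^3+O(r^\beta),\qquad r\ge1,
\end{equation}
uniformly for $a\in\A_0$.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[\textup{(i)}] For each $k\in\N$ the infimum $\lambda_k^*=\inf\{\lambda_k(R_a):a\in\A\}$ is attained at some $a_k^*=(a_{1,k}^*,a_{2,k}^*,a_{3,k}^*)$.
\item[\textup{(ii)}] For every admissible $\beta$ and every choice of minimisers,
\begin{equation}\label{rate}
a_{3,k}^*\le 1+O(k^{-(2-\beta)/6}),\qquad k\to\infty.
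\end{equation}
Moreover, $R_{a_k^*}$ tends to the unit cube in the Hausdorff distance.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{P1}
Every $\beta\in(\frac{13}{9},2)$ is admissible.
\end{proposition}

Thus $a_{3,k}^*\le1+O(k^{-5/54+\epsilon})$ for every $\epsilon>0$. This contains the rate $O(k^{-23/258+\epsilon})$ stated in \cite{vdBG}, which corresponds to $\beta=\frac{63}{43}+\epsilon$.

The meaning of $\beta$ needs a comment. The statement in \cite{vdBG} displays \eqref{beta} for $a=\one$ only. The proof in Section 5 of that paper, however, applies it with one constant to the ellipsoids of all optimal cuboids, which at that stage are only known to satisfy $a_3\le319$. So it is the uniform estimate that is used there, and the theorem is restated with a uniform estimate in \cite{GL}. We follow this reading. Smaller exponents are known for the ball alone \cite{HB,BK}. We do not prove \eqref{rate} for those, and the argument of \cite{vdBG} does not either. The exponent $\frac{63}{43}+\epsilon$ is M\"uller's \cite{Mu} for a fixed smooth convex body of positive curvature, and Guo \cite{G} lowered it to $\frac{231}{158}$. The best uniform exponent recorded in \cite{GL} is $\frac32$, due to Herz \cite{He}. We have not found Proposition~\ref{P1} in the literature.

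The eigenvalues of $R_a$ are $\pi^2\sum_{j=1}^3 i_j^2/a_j^2$ with $i\in\N^3$. Hence
\begin{equation*}
N_a(r):=\#\big(\N^3\cap E_a(r)\big)=\#\{\ell\in\N:\lambda_\ell(R_a)\le\pi^2r^2\}.
\end{equation*}
As in \cite{AF}, we compare an optimal cuboid with the cube. Here a single comparison inequality, \eqref{comp} below, gives both the boundedness of the optimal cuboids and the rate. It is obtained by counting just below $\lambda_k^*$, a device taken from \cite{GL}, so that no bound for multiplicities is needed. The three-term upper bounds of \cite{vdBG,GL}, and the lemmata behind them, are replaced by the formula for $\sum i^2$. We use neither P\'olya's inequality, nor any non-trivial result on the circle problem, nor the asymptotics for degenerating ellipsoids of \cite{M}.

Sections~\ref{S2}--\ref{S4} contain the whole deduction of Theorem~\ref{T1} from \eqref{beta}, which is the part that corresponds to \cite{vdBG}. Section~\ref{S5} is independent of them. It proves Proposition~\ref{P1}, and so replaces the lattice point theorem quoted in \cite{vdBG}.

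\section{Proof of Theorem~\ref{T1}(i).}\label{S2}

\begin{proof}
If $\lambda_k(R_a)\le\lambda_k(R_\one)$, then $\pi^2a_1^{-2}\le\lambda_k(R_\one)$. Since $a_3\le a_1^{-2}$, all such $a$ lie in a compact subset of $\A$. The continuous function $a\mapsto\lambda_k(R_a)$ attains its minimum there.
\end{proof}

\section{Two lemmata for the counting function.}\label{S3}

The first lemma holds for all cuboids. It slices the ellipsoid as in \cite{vdBG,GL}; a planar bound of the same form is in \cite{LL}.

\begin{lemma}\label{L1}
If $a\in\A$ and $N_a(r)\ge1$, then
\begin{equation*}
N_a(r)\le\frac{\pi}{6}r^3-\frac{\pi}{32a_1}r^2.
\end{equation*}
\end{lemma}

\begin{proof}
Put $t=a_1r$ and $m=\lfloor t\rfloor$. Then $t>1$, and so $m\ge t/2$. For each point $(i,i_2,i_3)\in\N^3\cap E_a(r)$ we have $i\le m$, and the unit square $(i_2-1,i_2)\times(i_3-1,i_3)$ lies in a quarter of the section of $E_a(r)$ at $x_1=i$. This quarter has area $\frac{\pi}{4}a_1^{-3}(t^2-i^2)$. Therefore
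\begin{equation*}
\frac{4a_1^3}{\pi}N_a(r)\le\sum_{i=1}^m(t^2-i^2)\le mt^2-\frac{m^3}{3}-\frac{m^2}{2}\le\frac{2t^3}{3}-\frac{t^2}{8},
\end{equation*}
where the last step uses the arithmetic--geometric mean inequality $3mt^2\le m^3+2t^3$.
\end{proof}

\begin{lemma}\label{L2}
Let $\beta$ be admissible and put $\sigma(a)=a_1^{-1}+a_2^{-1}+a_3^{-1}$. Uniformly for $a\in\A_0$ and $r\ge1$,
\begin{equation*}
N_a(r)=\frac{\pi}{6}r^3-\frac{\pi}{8}\sigma(a)r^2+O(r^\beta).
\end{equation*}
\end{lemma}

\begin{proof}
The section of $E_a(r)$ at $x_j=0$ has area $\pi r^2/a_j$ and perimeter $O(r)$, so it contains $\pi r^2/a_j+O(r)$ integer points. The axes carry $O(r)$ points. Hence $T_a(r)=8N_a(r)+\pi\sigma(a)r^2+O(r)$. Now apply \eqref{beta}. Note that $\beta\ge1$, because $T_\one(r)$ is constant for $n\le r^2<n+1$, $n\in\N$, while the volume grows by at least $2\pi n^{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{T1}(ii).}\label{S4}

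\begin{proof}
Write $a=a_k^*$ and $\lambda_k^*=\pi^2r^2$. Then $N_a(r)\ge k$, so $r>k^{1/3}$ by Lemma~\ref{L1}. For $s<r$ we have $\pi^2s^2<\lambda_k(R_\one)$, and hence $N_\one(s)<k\le N_a(r)$. Applying Lemma~\ref{L2} to the cube and letting $s\uparrow r$ gives
\begin{equation}\label{comp}
N_a(r)\ge\frac{\pi}{6}r^3-\frac{3\pi}{8}r^2-O(r^\beta).
\end{equation}
By \eqref{comp} and Lemma~\ref{L1}, $a_1^{-1}\le12+O(r^{\beta-2})$. So $a\in\A_0$ for large $k$, and then \eqref{comp} and Lemma~\ref{L2} give
\begin{equation*}
\sigma(a)-3\le O(r^{\beta-2})=O(k^{-(2-\beta)/3}).
\end{equation*}
Put $b=a_3^{1/2}\in[1,13]$. Since $a_1^{-1}+a_2^{-1}\ge2b$,
\begin{equation*}
\sigma(a)-3\ge2b+b^{-2}-3=\frac{2b+1}{b^2}(b-1)^2.
\end{equation*}
Thus $b-1=O(k^{-(2-\beta)/6})$, which is \eqref{rate}. Finally, admissible exponents exist by Proposition~\ref{P1}, and $a_3^{-2}\le a_1\le a_2\le a_3$. So all three sides tend to $1$, which gives the Hausdorff convergence.
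\end{proof}

\section{Proof of Proposition~\ref{P1}.}\label{S5}

Fix $\epsilon\in(0,\frac12)$ and let $a\in\A_0$, so that $\frac1{13}\le a_j\le169$. We write $X\ll Y$ for $X=O(Y)$, and $X\asymp Y$ for $X\ll Y\ll X$. The implied constants depend at most on $\epsilon$. We may assume that $r$ exceeds a large absolute constant. Put $e(t)=e^{2\pi it}$ and $\Lambda=a_1\Z\times a_2\Z\times a_3\Z$.

Besides Poisson summation we use two textbook facts. A positive integer $n$ has $O(n^\epsilon)$ divisors. Van der Corput's inequality \cite[Theorem 2.2]{GK} states that if $f$ is real and $C^2$, with $|f''|\asymp\mu>0$, on an interval $I$ of length at most $X$, where $X\ge1$, then
\begin{equation}\label{vdc}
\sum_{x\in I\cap\Z}e(f(x))\ll X\mu^{1/2}+\mu^{-1/2}.
\end{equation}

The idea of the next lemma is to merge two squares into one variable and apply Cauchy's inequality. It comes from the sphere problem, see \cite{CI}, where the merged variable is an integer. In our case it is real, and we use only the spacing of its values.

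\begin{lemma}\label{L3}
For $\frac1{26}\le K\le K'\le2K$,
\begin{equation*}
S:=\sum_{\xi\in\Lambda,\ K<|\xi|\le K'}e(r|\xi|)\ll K^\epsilon\big(r^{1/6}K^{5/2}+r^{-1/4}K^{13/4}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Put $H=r^{1/3}$ and $D=K/H$. If $D\le1$, the trivial bound $S\ll K^3$ suffices, so let $D>1$. Write $\xi=(a_1m_1,a_2m_2,a_3x)$, $u_m=a_1^2m_1^2+a_2^2m_2^2$ and $\alpha=a_3^2$. Throughout, $m$ and $m'$ denote points of $\Z^2$ with $u_m,u_{m'}\le4K^2$.

Sort the $m$ into $O(K^2/D)$ classes according to the value of $\lfloor u_m/D\rfloor$. Cauchy's inequality over these classes and the $O(K)$ values of $x$ gives
\begin{equation}\label{cs}
|S|^2\ll\frac{K^3}{D}\sum_{|u_m-u_{m'}|<D}|W(u_m,u_{m'})|.
\end{equation}
Here $W(u,u')=\sum_x e(f(x))$ with $f(x)=r\sqrt{u+\alpha x^2}-r\sqrt{u'+\alpha x^2}$, and the sum is over the integers $x$ for which both radicands lie in $(K^2,K'^2]$.

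Clearly $W\ll K$. We claim that
\begin{equation}\label{W}
W(u,u')\ll H+D^2d^{-1/2}\qquad\text{if }\ 0<d:=|u-u'|<D.
\end{equation}
By symmetry consider only $x\ge0$. The conditions on the radicands then define an interval, on which
\begin{equation*}
f''(x)=r\alpha\int_{u'}^{u}\frac{\alpha x^2-w/2}{(w+\alpha x^2)^{5/2}}\,dw,\qquad w+\alpha x^2\asymp K^2.
\end{equation*}
Let $x_0=(u/2\alpha)^{1/2}$. Then $x+x_0\asymp K$, because $\alpha(x^2+2x_0^2)=u+\alpha x^2\asymp K^2$. The numerator of the integrand equals $\alpha(x+x_0)(x-x_0)+O(D)$. If $|x-x_0|\ge H$, the first term has modulus $\gg KH=DH^2$ and dominates the second, so that
\begin{equation*}
|f''(x)|\asymp rdK^{-4}|x-x_0|.
\end{equation*}
We bound the terms with $|x-x_0|<H$ trivially. To the others we apply \eqref{vdc} on the ranges $X\le|x-x_0|<2X$, where $X=H,2H,4H,\dots$ and $X\ll K$. This gives
\begin{align*}
W&\ll H+\sum_X\Big((rd)^{1/2}K^{-2}X^{3/2}+K^2(rdX)^{-1/2}\Big)\\
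&\ll H+(rd/K)^{1/2}+K^2(rdH)^{-1/2}.
\end{align*}
Since $r=H^3$ and $d<K/H$, \eqref{W} follows.

Next, for each integer $j\ge0$,
\begin{equation}\label{pairs}
\#\{(m,m'):j\le|u_m-u_{m'}|<j+1\}\ll K^{2+2\epsilon}.
\end{equation}
Indeed, $u_m-u_{m'}=a_1^2p+a_2^2q$, where $p=m_1^2-m_1'^2$ and $q=m_2^2-m_2'^2$ are integers of size $O(K^2)$. Given $j$, each of $p,q$ determines the other up to $O(1)$ choices. So there are $O(K^2)$ pairs $(p,q)$, of which $O(1)$ have $pq=0$. By the divisor bound, a pair with $pq\ne0$ arises from $O(K^{2\epsilon})$ choices of $(m,m')$. Any pair arises from $O(K^2)$ choices, since $p,q,m$ determine $m'$ up to signs. This proves \eqref{pairs}.

Inserting \eqref{pairs} into \eqref{cs}, with $W\ll K$ for $j=0$ and \eqref{W} for $j\ge1$, we obtain
\begin{align*}
|S|^2&\ll\frac{K^{5+2\epsilon}}{D}\bigg(K+\sum_{1\le j<D}\big(H+D^2j^{-1/2}\big)\bigg)\\
&\ll K^{5+2\epsilon}\big(H+D^{3/2}\big)=K^{2\epsilon}\big(r^{1/3}K^5+r^{-1/2}K^{13/2}\big).
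\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P1}]
We use the standard smoothing argument. The lattice $\Lambda$ has covolume $1$, and $T_a(r)=\sum_{y\in\Lambda^*}\chi_r(y)$, where $\Lambda^*$ is the dual lattice and $\chi_r$ is the indicator function of $\{|y|\le r\}$. Fix a smooth radial function $\phi\ge0$ of integral $1$, supported in the unit ball. Its Fourier transform is $\Phi(|\xi|)$, where $\Phi$ is real and $\Phi,\Phi'$ decay rapidly. Put
\begin{equation*}
M=r^{5/9},\qquad \phi_M(y)=M^3\phi(My),\qquad G(\rho)=\sum_{y\in\Lambda^*}(\chi_\rho*\phi_M)(y).
\end{equation*}
Then $G(r-M^{-1})\le T_a(r)\le G(r+M^{-1})$. For $\rho=r\pm M^{-1}$, Poisson summation gives
\begin{equation*}
G(\rho)=\frac{4\pi}{3}\rho^3+\sum_{\xi\in\Lambda\setminus\{0\}}\bigg(\frac{\sin(2\pi\rho|\xi|)}{2\pi^2|\xi|^3}-\frac{\rho\cos(2\pi\rho|\xi|)}{\pi|\xi|^2}\bigg)\Phi\Big(\frac{|\xi|}{M}\Big).
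\end{equation*}
The first term is $\frac{4\pi}{3}r^3+O(r^2/M)$, and $r^2/M=r^{13/9}$. The sine terms contribute $O(\log M)$. Split the cosine terms into shells $K<|\xi|\le2K$, with $K=2^j/26$, $j\ge0$. On $[K,2K]$ the function $t^{-2}\Phi(t/M)$ has supremum and total variation $O(K^{-2}(1+K/M)^{-2})$. By partial summation and Lemma~\ref{L3}, with $\rho$ in place of $r$, the cosine terms contribute
\begin{equation*}
\ll\sum_K\frac{K^\epsilon\big(r^{7/6}K^{1/2}+r^{3/4}K^{5/4}\big)}{(1+K/M)^2}\ll M^\epsilon\big(r^{7/6}M^{1/2}+r^{3/4}M^{5/4}\big)\ll r^{13/9+\epsilon}.
\end{equation*}
Hence \eqref{beta} holds with $\beta=\frac{13}{9}+\epsilon$.
\end{proof}

Lemma~\ref{L3} serves only to sharpen the rate. With the trivial bound $S\ll K^3$ and $M=r^{1/2}$, the last proof shows that $\beta=\frac32$ is admissible. This already gives convergence to the cube, at the rate $O(k^{-1/12})$ of \cite{GL,M}.

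\end{document}
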